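\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[The symmetric Strassen conjecture in one and two variables]
{An elementary proof of the symmetric Strassen conjecture
in one and two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlini, Catalisano and Chiantini proved that the Waring rank is additive
on two forms in disjoint sets of variables if one of them is a power or
both are binary. We give a short, self-contained proof using only linear
algebra. For binary forms, it consists in covering the points of a
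decomposition by planes that cut a given line in distinct points.
\end{abstract}

\maketitle

\section{Introduction}

In 1973 Strassen conjectured that nothing can be saved by evaluating two
independent bilinear maps together, that is, that tensor rank is additive
on direct sums \cite{Strassen}. For a form $F$ of degree $d$, the
counterpart of tensor rank is the {\em Waring rank} $\rk(F)$, the least
number of $d$-th powers of linear forms whose sum is $F$. The
corresponding form of Strassen's additivity conjecture, called SAC in
\cite{CCC}, reads as follows.

\begin{conj*} (SAC). Any two non-zero forms $F\in\CC[x_0,\ldots,x_n]$ and
$G\in\CC[y_0,\ldots,y_m]$ of the same degree $d>1$ satisfy
$$\rk(F+G)=\rk(F)+\rk(G).$$
\end{conj*}

Shitov disproved the conjecture for tensors in \cite{Shitov}, and his
preprint \cite{Shitov2} reports counterexamples to SAC. On the positive
side, SAC holds for monomials \cite{CCG}, and Carlini, Catalisano and
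Chiantini obtained the following result \cite[Theorem 1.1]{CCC}.

\begin{thm}\label{mainthm}
Let $F\in\CC[x_0,\ldots,x_n]$ and $G\in\CC[y_0,\ldots,y_m]$ be non-zero
forms of degree $d>1$. Then $\rk(F+G)=\rk(F)+\rk(G)$ in each of the cases
$n=0$, $m=0$, and $n=m=1$.
\end{thm}

The purpose of this paper is to give a simpler proof. The difficulty lies
in the case $n=m=1$, which is treated in \cite{CCC} by a case analysis of
Hilbert functions of points in $\PP^3$, relying on a theorem of Bigatti,
Geramita and Migliore \cite{BGM} and on SAC for monomials. The shortest
earlier proof that we know is due to Woo \cite{Woo}; see also
\cite[Theorem 6.1]{CCCGW}. It applies to any number of summands. It starts
from the fact that the apolar ideal of a binary form is a complete
intersection, uses the formula for the rank in terms of the two generators
to express the rank, case by case, through a colon ideal, and ends with a
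comparison of Hilbert functions. Teitler's argument with catalecticants
\cite{Teitler} is very short, but among binary forms it reaches only those
of rank at most $(d+2)/2$. Recently Li \cite{Li} obtained, for $d\geq 3$,
a more general result on Hankel tensors, using the matroid union theorem
and the equality of tensor rank and Waring rank for such tensors.

We need none of these tools. Suppose that $F$ and $G$ are binary, of ranks
$r\geq s$ with $r\geq 2$, and that $F+G$ is a sum of fewer than $r+s$
powers. We show that the corresponding points of $\PP^3$ lie on $r-1$
planes which cut the line spanned by $x_0,x_1$ in distinct points. By an
observation of Sylvester, these $r-1$ points give a decomposition of $F$,
which is absurd. Our contribution is this argument, carried out in Sections
\ref{hyper} and \ref{two}. The facts in Section \ref{prel} are classical,
and the substitution in Section \ref{one} is that of \cite{CCC}; we include
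their proofs, so that no result is taken from the literature.

Covering a finite set by hyperplanes is an old device, going back at least
to Castelnuovo, and products of linear operators annihilating a form have
been used to bound its rank, for instance in \cite{DeParis}. The closest
idea that we know in the study of direct sums is in \cite[Section 3]{Li},
where terms of a tensor decomposition are grouped into independent sets,
and each set is eliminated in a different tensor factor.

\section{Preliminaries}\label{prel}

The rank of a form is unchanged by linear changes of coordinates. It is
also unchanged by adjoining new variables, since these can be set equal to
zero in any decomposition. Every complex number is a $d$-th power, so a
linear combination of $k$ powers of linear forms has rank at most $k$.
Finally, $\rk(F+G)\leq\rk(F)+\rk(G)$ always holds, and only the opposite
inequality needs a proof.

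\begin{nota}
By a {\em derivation} we mean a linear combination, with constant
coefficients, of the first partial derivatives. Derivations commute, and
they are identified with the linear functionals on the space $V$ of linear
forms. Thus every hyperplane of $\PP(V)$ can be written as
$\{[L]: DL=0\}$ for a non-zero derivation $D$, which we call an
{\em equation} of the hyperplane. Note that $DL=0$ implies $D(L^d)=0$.
\end{nota}

The next lemma contains all that we use about binary forms. Part (i) is
due to Sylvester \cite{Sylvester}; for part (ii) see, for example,
\cite{OP}.

\begin{lem}\label{sylv}
Let $F\in\CC[x_0,x_1]$ be a non-zero form of degree $d\geq 1$.
\begin{enumerate}
\item[(i)] Let $1\leq k\leq d$ and let $\delta_1,\ldots,\delta_k$ be
non-zero, pairwise non-proportional derivations in $x_0,x_1$. If
$\delta_1\cdots\delta_kF=0$, then $\rk(F)\leq k$.
\item[(ii)] $\rk(F)\leq d$.
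\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $L_j\neq 0$ be a linear form in $x_0,x_1$ with $\delta_jL_j=0$.
On binary forms of any degree $e$, the kernel of $\delta_j$ is spanned by
$L_j^e$. Hence the kernel of $\delta_1\cdots\delta_k$ on binary forms of
degree $d$ has dimension at most $k$. It contains $L_1^d,\ldots,L_k^d$,
which are linearly independent by the Vandermonde determinant. So $F$ is a
linear combination of these powers.

(ii) Take two independent vectors at which $F$ does not vanish. After
rescaling them and using them as a basis, we have $F(1,0)=F(0,1)=1$. Then
$F$ is annihilated by
$$\partial_{x_0}^d-\partial_{x_1}^d
=\prod_{\zeta^d=1}(\partial_{x_0}-\zeta\,\partial_{x_1}),$$
and (i) applies with $k=d$.
\end{proof}

\section{One variable}\label{one}

Here a single substitution, taken from \cite[Section 3]{CCC}, is enough.

\begin{prop}\label{onevar}
SAC is true for $m=0$ and, by symmetry, for $n=0$.
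\end{prop}

\begin{proof}
After rescaling $y_0$ we have $G=y_0^d$. Suppose that
$$F+y_0^d=H_1^d+\dots+H_t^d$$
with the $H_i$ linear, and write $H_1=\alpha y_0+L$, where
$L\in\CC[x_0,\ldots,x_n]$. As $d>1$, there is $\gamma\neq\alpha$ with
$\gamma^d=1$. The substitution $y_0=L/(\gamma-\alpha)$ turns $H_1$ into
$\gamma L/(\gamma-\alpha)$, so the terms $y_0^d$ and $H_1^d$ cancel. What
remains expresses $F$ as a sum of $t-1$ powers. Hence $t\geq\rk(F)+1$.
\end{proof}

\section{SAC and unions of hyperplanes}\label{hyper}

This section contains the geometric step of the proof.

\begin{nota}
We fix a line $R\subset\PP^N$, where $N\geq 3$, and we write
$\pi:\PP^N\setminus R\to\PP^{N-2}$ for the projection from $R$.
\end{nota}

\begin{rem}\label{three}
Let $A,B\notin R$ be points with $\pi(A)\neq\pi(B)$, and let $C$ be any
point. The lines $AB$ and $R$ are skew, so they do not lie in a common
plane, and the span of $A,B,C$ does not contain $R$. We may therefore
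choose a hyperplane $\Pi(A,B,C)$ through $A,B,C$ which does not contain
$R$. It meets $R$ in exactly one point, and if $C\in R$ that point is $C$.
\end{rem}

\begin{lem}\label{cover}
Let $k\geq 1$. Let $P_0,\ldots,P_k\notin R$ be points with distinct images
under $\pi$, and let $Q_1,\ldots,Q_k$ be any $k$ distinct points of
$\PP^N$. Then all the $P_i$ and $Q_j$ lie on a union of $k$ hyperplanes,
each meeting $R$ in a single point, and no two in the same point.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=1$, or if all the $Q_j$ lie on $R$, take
the hyperplanes $\Pi(P_0,P_j,Q_j)$ for $j=1,\ldots,k$.

Otherwise, renumber the $Q_j$ so that $Q_k\notin R$. At most one $P_i$ has
the same image as $Q_k$, so we can renumber the $P_i$ so that
$\pi(P_k)\neq\pi(Q_k)$. Cover $P_0,\ldots,P_{k-1},Q_1,\ldots,Q_{k-1}$ by
the $k-1$ hyperplanes given by induction. Choose a point $C\in R$ lying on
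none of them, and add the hyperplane $\Pi(P_k,Q_k,C)$.
\end{proof}

\section{Forms in two variables}\label{two}

Only the summand of larger rank needs to be binary. (For $d\geq 3$ this
more general statement also follows from \cite[Corollary 2.2]{Li} together
with \cite{ZHQ}.)

\begin{thm}\label{twovar}
Let $F\in\CC[x_0,x_1]$ and $G\in\CC[y_0,\ldots,y_m]$ be non-zero forms of
degree $d>1$ with $\rk(G)\leq\rk(F)$. Then
$$\rk(F+G)=\rk(F)+\rk(G).$$
\end{thm}

\begin{proof}
Put $r=\rk(F)$ and $s=\rk(G)$. A form of rank one involves a single
variable in suitable coordinates, so by Proposition \ref{onevar} we may
suppose that $r\geq 2$ and $m\geq 1$. Assume that
\begin{equation}\label{dec}
F+G=H_1^d+\dots+H_t^d,\qquad t\leq r+s-1,
\end{equation}
where the $H_i$ are non-zero linear forms. Let
$Z=\{[H_1],\ldots,[H_t]\}\subset\PP^{m+2}$, and let $R$ be the line
through $[x_0]$ and $[x_1]$. The projection $\pi$ from $R$ onto $\PP^m$ is
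the substitution $x_0=x_1=0$.

Making this substitution in \eqref{dec}, we see that $G$ is a linear
combination of the powers corresponding to the points of
$\pi(Z\setminus R)$. Hence $Z\setminus R$ contains $s$ points with
distinct images. Since $s\leq r$ and $\PP^m$ is infinite, we can extend
them to a list $P_0,\ldots,P_{r-1}$ of points of $\PP^{m+2}\setminus R$
with distinct images. At most $t-s\leq r-1$ points of $Z$ remain, and we
extend these to a list of distinct points $Q_1,\ldots,Q_{r-1}$. By Lemma
\ref{cover}, the set $Z$ is covered by $r-1$ hyperplanes which cut $R$ in
$r-1$ distinct points.

Let $D_1,\ldots,D_{r-1}$ be equations of these hyperplanes, and write
$D_j=\delta_j+\varepsilon_j$, where $\delta_j$ is a derivation in
$x_0,x_1$ and $\varepsilon_j$ is a derivation in $y_0,\ldots,y_m$. On $R$,
the equation $\delta_j$ defines the point cut by the $j$-th hyperplane.
Thus the $\delta_j$ are non-zero and pairwise non-proportional. Every
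$H_i^d$ is annihilated by some $D_j$, so \eqref{dec} gives
$$0=D_1\cdots D_{r-1}(F+G)
=\delta_1\cdots\delta_{r-1}F+\varepsilon_1\cdots\varepsilon_{r-1}G.$$
The two terms on the right involve disjoint sets of variables, and they
are homogeneous of degree $d-r+1$, which is positive by Lemma
\ref{sylv}(ii). Hence both vanish. Now Lemma \ref{sylv}(i) gives
$\rk(F)\leq r-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $n=m=1$, exchange $F$ and $G$ if necessary so that $\rk(G)\leq\rk(F)$,
and apply Theorem \ref{twovar}. The other two cases are Proposition
\ref{onevar}.
\end{proof}

\end{document}
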